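\documentclass[10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{shuffle}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\numberwithin{equation}{subsection}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sn}{\mathfrak{S}}
\newcommand{\Can}{\mathcal{X}}
\newcommand{\src}{\operatorname{s}}
\newcommand{\tgt}{\operatorname{t}}
\newcommand{\row}{\operatorname{row}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tor}{\operatorname{Tor}}
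\newcommand{\tr}{\operatorname{tr}}
\newcommand{\FQSym}{\mathbf{FQSym}}
\newcommand{\PBT}{\mathbf{PBT}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\PP}{\mathbf{P}}

\title{Towers of algebras on permutation matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a tower of algebras of dimensions $n!$ whose Cartan invariants
are the scalar products of the fundamental basis of the Loday--Ronco Hopf
algebra, and whose indecomposable projective modules multiply under
induction like this basis. This proves a conjecture made by Hivert, Novelli,
and Thibon in 2005. The embeddings of the tower shuffle the columns of
permutation matrices. Transposition provides a second family of embeddings,
and restriction along these gives the coproduct. We also show that one family
cannot do both jobs. If induction and restriction turn the Grothendieck
groups of a tower $(B_n)$ into a bialgebra, and $B_1$ has $r$ simple modules,
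then $B_n$ has at most $r(r+1)^{n-1}$ simple modules. This bound is sharp. It
excludes, in every basis, the Hopf algebras of binary trees, of permutations,
and of standard tableaux.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A \emph{tower of algebras} is a sequence $(A_n)_{n\geq0}$ of
finite-dimensional algebras with associative embeddings
$A_m\otimes A_n\to A_{m+n}$. Its modules can be put together by induction and
taken apart by restriction. In good cases these two operations make the
Grothendieck groups into a Hopf algebra. The symmetric groups give in this way
the symmetric functions~\cite{Zel81}. The $0$-Hecke algebras give the
noncommutative symmetric functions and the quasi-symmetric
functions~\cite{KT97}.
\smallskip

The noncommutative symmetric functions lie in a larger Hopf algebra $\PBT$,
defined on binary trees by Loday and Ronco~\cite{LR98}, which lies in turn in
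the Hopf algebra $\FQSym$ of permutations~\cite{MR95}. Hivert, Novelli, and
Thibon~\cite{HNT05} rebuilt $\PBT$ from the sylvester congruence. They found
that the Gram matrix of its fundamental basis becomes unitriangular after a
natural permutation of its columns, and that its entries in degree $n$ add up
to $n!$. They conjectured that these are the Cartan matrices of a tower of
algebras, and that induction of projective modules in this tower is the
product of $\PBT$.
\smallskip

Later work addressed the wider question of which Hopf algebras come from
towers. Bergeron and Li~\cite{BL09} gave axioms under which the Grothendieck
groups form a dual pair of Hopf algebras. Bergeron, Lam, and
Li~\cite{BLL12} proved that these axioms force
$\dim A_n=(\dim A_1)^n\,n!$. This agrees with the conjectured dimensions, and
so does not decide the case of $\PBT$. Virmaux~\cite{Vir14} studied towers of
monoid algebras and obtained the product of $\PBT$ from the Tamari
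semilattices. Their algebras are semisimple of Catalan dimension, so their
Cartan matrices are identity matrices. To our knowledge, the conjecture has
remained open.
\smallskip

We prove it, writing in the language that Cheballah, Giraudo, and
Maurice~\cite{CGM15} use for packed matrices. They treat a permutation
as a matrix, factor it into connected diagonal blocks, shuffle either its
columns or its rows, and exchange the two shuffles by transposition. We use
the classical permutation case of these operations to define algebras and
their embeddings.
Each permutation matrix becomes an arrow between two $132$-avoiding
permutations, and has certain \emph{active} rows and columns. The central fact
is that two consecutive arrows have no active row in common exactly when they
have no active column in common. We compose two arrows in this case only.
Shuffling columns then gives the conjectured tower, and shuffling rows gives a
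second tower on the same algebras, which accounts for the coproduct.
\smallskip

The paper is arranged as follows. Section~\ref{sec:matrices} contains the
combinatorics of permutation matrices and the precise statement of the
conjecture. In Section~\ref{sec:algebras} we define the algebras $A_n$ and
compute their Cartan matrices and quivers. In Section~\ref{sec:towers} we
construct the two towers, prove the conjecture (Theorem~\ref{thm:main}), and
recover the whole Hopf algebra $\PBT$ (Theorem~\ref{thm:hopf}).
Section~\ref{sec:limits} shows that these results cannot be improved in the
two obvious directions. Induction is not exact in any solution of the
conjecture. Moreover, we prove a sharp bound on the number of simple modules
in any tower satisfying the axioms of Bergeron and Li
(Theorem~\ref{thm:bound}), and $\PBT$ exceeds it.

\section{Permutation matrices}\label{sec:matrices}

\subsection{Definitions}
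We identify $\sigma\in\Sn_n$ with the word $\sigma_1\cdots\sigma_n$ and with
the matrix having a $1$ in row $\sigma_j$ of column $j$. Thus rows are letters
and columns are positions. The transpose of $\sigma$ is $\sigma^{-1}$, and the
product $w\sigma$ is obtained by replacing each letter $p$ of $\sigma$ by
$w(p)$.

For an interval $I$ of $[n]$, let $\row_I(\sigma)$ be the permutation obtained
by keeping the rows in $I$ and deleting the null columns. Define
$\col_I(\sigma)$ symmetrically. These are the standardizations of the subword
on the letters $I$ and of the factor at the positions $I$.

\subsubsection{Blocks}
We write $\oplus$ for the block-diagonal sum. Every $w\in\Sn_n$ is uniquely a
sum of connected permutation matrices, and the corresponding intervals of
$[n]$ are the \emph{blocks} of $w$. A block is \emph{large} if it has at least
two elements. We say that $w$ \emph{reverses} the pair $p<q$ if $w(p)>w(q)$.
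The \emph{support} $\supp(w)$ is the set of integers that belong to a reversed
pair. The following facts are immediate.
\begin{itemize}
\item Each reversed pair lies in one block. The support is the union of the
large blocks, so $\supp(w^{-1})=\supp(w)$.
\item If $p\notin\supp(w)$, then $w$ fixes $p$ and stabilizes the set of
integers greater than $p$.
\item If $w$ and $w'$ have disjoint supports, the large blocks of $w'w$ are
those of $w$ together with those of $w'$.
\end{itemize}

\subsubsection{Shuffles}
Let $\sigma\in\Sn_m$, $\tau\in\Sn_n$, and let $J$ be an $m$-subset of $[m+n]$.
We obtain $\sigma\shuffle_J\tau$ from $\sigma\oplus\tau$ by placing the first
$m$ columns, in order, at the positions $J$, and the other columns, in order,
at the remaining positions. Every $\gamma\in\Sn_{m+n}$ has a unique expression
of this form, in which $\sigma=\row_{[1,m]}(\gamma)$ and
$\tau=\row_{[m+1,m+n]}(\gamma)$. For $w\in\Sn_m$ and $w'\in\Sn_n$ we have
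\begin{equation}\label{eq:action}
(w\oplus w')(\sigma\shuffle_J\tau)=(w\sigma)\shuffle_J(w'\tau).
\end{equation}

\subsubsection{Two equivalence relations}
Write $\sigma\sim\tau$ if, on every interval of positions, $\sigma$ and $\tau$
take their maximum at the same position. This means that they have decreasing
trees of the same shape. Write $\sigma\equiv\tau$ if
$\sigma^{-1}\sim\tau^{-1}$. This means that they have the same binary search
tree, letters being inserted from right to left, so $\equiv$ is the sylvester
congruence of~\cite{HNT05}.

\begin{Lemma}\label{lem:sim}
\begin{enumerate}
\item We have $w\sigma\sim\sigma$ if and only if, for every pair $p<q$
reversed by $w$, some letter greater than $q$ lies between $p$ and $q$ in
$\sigma$.
\item If $\sigma\sim\sigma'$ and $\tau\sim\tau'$, then
$\sigma\shuffle_J\tau\sim\sigma'\shuffle_J\tau'$ for every $J$.
\end{enumerate}
\end{Lemma}
\begin{proof}
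The relation $w\sigma\sim\sigma$ says that $w(p)<w(q)$ whenever $p<q$ and $q$
is the maximum of a factor of $\sigma$ containing $p$. Such a factor exists
exactly when no letter greater than $q$ lies between $p$ and $q$. This
gives~(1).

Consider a factor of $\sigma\shuffle_J\tau$. If it contains letters coming
from $\tau$, these form a factor of $\tau$ and include the maximum. Otherwise
it is a factor of $\sigma$. In both cases the position of the maximum depends
only on $J$ and on the $\sim$-classes of $\sigma$ and $\tau$. This gives~(2).
\end{proof}

\subsection{Source and target}
An \emph{occurrence} in $\sigma$ is a triple of positions $a<b<c$ with
$\sigma_a<\sigma_c<\sigma_b$. A permutation is \emph{canonical} if it has no
occurrence, that is, if it avoids $132$. We denote by $\Can_n$ the set of
canonical permutations of size $n$. Canonical permutations remain canonical
under transposition, $\row_I$, and $\col_I$.

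The next two lemmas are essentially contained in~\cite{HNT05}. We prove them
in the form that we need.

\begin{Lemma}\label{lem:canonical}
The $\sim$-class of $\sigma$ contains exactly one canonical permutation
$\src(\sigma)$, and its $\equiv$-class contains exactly one canonical
permutation $\tgt(\sigma)$. They have the following properties.
\begin{enumerate}
\item $\src(\sigma^{-1})=\tgt(\sigma)^{-1}$.
\item The entries at positions $a<c$ compare differently in $\sigma$ and in
$\src(\sigma)$ if and only if $\sigma$ has an occurrence $(a,b,c)$.
\item Two letters $p<q$ appear in different orders in $\sigma$ and in
$\tgt(\sigma)$ if and only if $\sigma$ has an occurrence $(a,b,c)$ with
$p=\sigma_a$ and $q=\sigma_b$.
\item $\src(\col_I(\sigma))=\col_I(\src(\sigma))$ and
$\tgt(\row_I(\sigma))=\row_I(\tgt(\sigma))$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Put $n$ at the position of the maximum of $\sigma$, reserve the largest
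remaining letters for the positions on its left, and proceed recursively on
both sides. This produces a canonical $x\sim\sigma$.

In any canonical $x$ and for $a<c$, we have $x_a<x_c$ if and only if $x_c$ is
the maximum of $x_a\cdots x_c$. Hence $x$ is determined by its $\sim$-class.
If $x\sim\sigma$, this criterion says that $x_a<x_c$ if and only if $\sigma_c$
is the maximum of $\sigma_a\cdots\sigma_c$, which gives~(2).

Transposition gives the existence and uniqueness of $\tgt(\sigma)$, as well
as~(1). An occurrence $(a,b,c)$ in $\sigma$ corresponds to the occurrence
$(\sigma_a,\sigma_c,\sigma_b)$ in $\sigma^{-1}$, so (3) is the transpose
of~(2). Finally, $\col_I$ respects $\sim$ and preserves canonical
permutations. This gives the first half of~(4), and the second half is its
transpose.
\end{proof}

We call $\src(\sigma)$ the \emph{source} of $\sigma$ and $\tgt(\sigma)$ its
\emph{target}. For instance, $132$ has source $231$ and target $312$.

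\begin{Lemma}\label{lem:lex}
If $\sigma$ is not canonical, then $\src(\sigma)$ is lexicographically smaller
than $\tgt(\sigma)$.
\end{Lemma}
\begin{proof}
Let $x=\src(\sigma)$ and $y=\tgt(\sigma)$. Suppose first that $\sigma$ has an
occurrence $(1,b,c)$. The left-to-right maxima of a canonical $z\in\Can_n$ are
the letters $z_1,z_1+1,\dots,n$. The permutations $x$ and $\sigma$ have
equally many left-to-right maxima, since $x\sim\sigma$. By
Lemma~\ref{lem:canonical}(3), every left-to-right maximum of $y$ is one of
$\sigma$, while $\sigma_1$ is not one of $y$. So $y$ has fewer of them than
$x$, and $x_1<y_1$.

Otherwise the first letter of $\sigma$ takes part in no occurrence. By
Lemma~\ref{lem:canonical}(2) and~(3), we have $x_1=\sigma_1=y_1$, and
$\col_{[2,n]}(x)$ and $\col_{[2,n]}(y)$ are the source and the target of
$\col_{[2,n]}(\sigma)$. We conclude by induction on $n$.
\end{proof}

\subsection{Active rows and columns}
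Letting $(a,b,c)$ range over the occurrences in $\sigma$, define its sets of
\emph{active rows} and \emph{active columns} by
\begin{equation}
R(\sigma):=\bigcup\,\{\sigma_a,\sigma_c\}
\qquad\text{and}\qquad
C(\sigma):=\bigcup\,\{a,b\}.
\end{equation}
Then $C(\sigma)=R(\sigma^{-1})$, and $R(\sigma)$ is empty exactly when
$\sigma$ is canonical. Set
\begin{equation}
w_\sigma:=\sigma\,\src(\sigma)^{-1}.
\end{equation}
By Lemma~\ref{lem:canonical}(2), the pairs reversed by $w_\sigma^{-1}$ are the
pairs $\{\sigma_a,\sigma_c\}$. Therefore
\begin{equation}\label{eq:support}
R(\sigma)=\supp(w_\sigma).
\end{equation}
Lemma~\ref{lem:canonical}(3) has the following consequence.
\begin{itemize}
\item[$(*)$] If $p\notin R(\sigma)$, each letter greater than $p$ lies on the
same side of $p$ in $\sigma$ and in $\tgt(\sigma)$.
\end{itemize}

The next lemma is the heart of the construction.

\begin{Lemma}\label{lem:disjoint}
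Let $\sigma,\tau\in\Sn_n$ satisfy $\tgt(\sigma)=\src(\tau)$. Then
$R(\sigma)\cap R(\tau)=\emptyset$ if and only if
$C(\sigma)\cap C(\tau)=\emptyset$.
\end{Lemma}
\begin{proof}
Let $x=\src(\sigma)$ and $y=\tgt(\sigma)=\src(\tau)$. For a canonical $z$, let
$f_z(k)$ be the position of the leftmost letter of $z$ that is at most $k$.
For an interval $I=[i,j]$ of letters, define the \emph{window}
\begin{equation}
W_z(I):=[f_z(j),\,f_z(i)-1].
\end{equation}
Since $f_z$ is weakly decreasing, disjoint intervals have disjoint windows.
\smallskip

We first show that $C(\sigma)$ is covered by the windows $W_x(I)$, where $I$
ranges over the large blocks of $w_\sigma$. Let $(a,b,c)$ be an occurrence in
$\sigma$. The letters $\sigma_a$ and $\sigma_c$ lie in one large block
$I=[i,j]$, and hence so do $x_a$ and $x_c$. In particular $f_x(j)\leq a$.
Since $\sigma_b>\sigma_c$, Lemma~\ref{lem:canonical}(2) gives
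$x_b>x_c\geq i$. If some position $d\leq b$ satisfied $x_d\leq i$, we would
have $d<b$ and $x_d<x_c$, so that $(d,b,c)$ would be an occurrence in $x$.
Thus $b<f_x(i)$, and both $a$ and $b$ belong to $W_x(I)$.
\smallskip

We next show that $f_x(k)=f_y(k)$ for $k\notin R(\sigma)$. In a canonical $z$,
no letter greater than $k$ lies between the position $f_z(k)$ and the letter
$k$. So $f_z(k)-1$ is the number of letters greater than $k$ on the left of
$k$. This number is the same in $x$ and in $\sigma=w_\sigma x$, because
$k\notin\supp(w_\sigma)$. It is the same in $\sigma$ and in $y$ by~$(*)$.
\smallskip

Now suppose that $R(\sigma)$ and $R(\tau)$ are disjoint. By the first step
applied to $\tau$, the set $C(\tau)$ is covered by the windows $W_y(I')$,
where $I'$ ranges over the large blocks of $w_\tau$. These blocks avoid
$R(\sigma)$, so $W_y(I')=W_x(I')$ by the second step. They are also disjoint
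from the large blocks of $w_\sigma$. Hence $C(\sigma)$ and $C(\tau)$ are
disjoint. The converse is the same implication for the pair
$(\tau^{-1},\sigma^{-1})$, which satisfies
$\tgt(\tau^{-1})=y^{-1}=\src(\sigma^{-1})$.
\end{proof}

\subsection{The Loday--Ronco Hopf algebra}
We work with integer coefficients. The Hopf algebra $\FQSym$ has a basis
$\FF_\sigma$ indexed by permutations. For $\sigma\in\Sn_n$, its operations are
\begin{equation}
\FF_\sigma\FF_\tau=\sum_J\FF_{\sigma\shuffle_J\tau},
\qquad
\Delta(\FF_\sigma)=\sum_{m=0}^n
\FF_{\col_{[1,m]}(\sigma)}\otimes\FF_{\col_{[m+1,n]}(\sigma)},
\end{equation}
and its scalar product is
$\langle\FF_\sigma,\FF_\tau\rangle=\delta_{\sigma,\tau^{-1}}$. The elements
\begin{equation}
\PP_y:=\sum_{\tgt(\sigma)=y}\FF_\sigma,\qquad y\text{ canonical},
\end{equation}
form a basis of the Hopf subalgebra $\PBT$~\cite{LR98,HNT05}. Here canonical
permutations stand for binary trees. For $x\in\Can_m$ and $y\in\Can_n$, let
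$Z(x,y)$ be the set of canonical permutations of the form $x\shuffle_Jy$. By
Lemma~\ref{lem:canonical}(4), $\FF_\gamma$ appears in $\PP_x\PP_y$ exactly
when $\tgt(\gamma)\in Z(x,y)$, and then with coefficient one. Hence
\begin{equation}\label{eq:product}
\PP_x\PP_y=\sum_{z\in Z(x,y)}\PP_z.
\end{equation}

For $x,y\in\Can_n$, set
\begin{equation}\label{eq:cartan}
c_{x,y}:=\langle\PP_y,\PP_{x^{-1}}\rangle
=\#\{\sigma\in\Sn_n:\src(\sigma)=x,\ \tgt(\sigma)=y\}.
\end{equation}
By Lemma~\ref{lem:lex}, this matrix is unitriangular for the lexicographic
order. For instance, on the indices $2341$, $3241$, $3412$, $4123$, $4213$, it
reads
\begin{equation}
\begin{bmatrix}
1&0&1&1&0\\0&1&1&0&1\\0&0&1&1&1\\0&0&0&1&0\\0&0&0&0&1
\end{bmatrix}.
\end{equation}

Fix a field $\K$. A \emph{tower} is a sequence of finite-dimensional
$\K$-algebras $A_n$, with $A_0=\K$, together with injective unital morphisms
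$\rho_{m,n}:A_m\otimes A_n\to A_{m+n}$. We require that $\rho_{0,n}$ and
$\rho_{n,0}$ be identities, and that
\begin{equation}\label{eq:assoc}
\rho_{\ell+m,n}\circ(\rho_{\ell,m}\otimes\mathrm{id})
=\rho_{\ell,m+n}\circ(\mathrm{id}\otimes\rho_{m,n}).
\end{equation}
Modules are finite-dimensional left modules unless stated otherwise. We write
$K_0$ for the Grothendieck group of projective modules, $G_0$ for that of all
modules, and $\boxtimes$ for the outer tensor product. In our notation, the
conjectures of~\cite{HNT05} amount to the following statement.

\begin{Conjecture}[Hivert, Novelli, Thibon]\label{conj}
There is a tower $(A_n)$, where $A_n$ has a basis $(e_\sigma)_{\sigma\in\Sn_n}$,
with the following properties.
\begin{enumerate}
\item The indecomposable projective $A_n$-modules are the left ideals $A_ne_y$
for $y\in\Can_n$, and the Cartan matrix of $A_n$ is $(c_{x,y})$.
\item For canonical $x$ and $y$, we have
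$\rho_{m,n}(e_x\otimes e_y)=\sum_{z\in Z(x,y)}e_z$.
\item The map $[A_ne_y]\mapsto\PP_y$ is a ring isomorphism from
$\bigoplus_nK_0(A_n)$, with the induction product, onto $\PBT$.
\end{enumerate}
\end{Conjecture}

\section{The algebras}\label{sec:algebras}

\subsection{Algebra structure}
Call a pair $(\sigma,\tau)$ of elements of $\Sn_n$ \emph{compatible} if
$\tgt(\sigma)=\src(\tau)$ and $R(\sigma)\cap R(\tau)=\emptyset$. In this case,
with $y=\tgt(\sigma)$, set
\begin{equation}
\sigma\star\tau:=\tau\,y^{-1}\sigma=w_\tau\,\sigma.
\end{equation}
By Lemma~\ref{lem:disjoint}, $(\sigma,\tau)$ is compatible if and only if
$(\tau^{-1},\sigma^{-1})$ is, and then
\begin{equation}\label{eq:transpose}
(\sigma\star\tau)^{-1}=\tau^{-1}\star\sigma^{-1}.
\end{equation}

\begin{Lemma}\label{lem:star}
If $(\sigma,\tau)$ is compatible and $\gamma=\sigma\star\tau$, then
\begin{equation}
\src(\gamma)=\src(\sigma),\quad \tgt(\gamma)=\tgt(\tau),\quad
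w_\gamma=w_\tau w_\sigma,\quad R(\gamma)=R(\sigma)\sqcup R(\tau).
\end{equation}
\end{Lemma}
\begin{proof}
Let $y=\tgt(\sigma)$, and let $p<q$ be a pair reversed by $w_\tau$. Since
$w_\tau y=\tau\sim y$, Lemma~\ref{lem:sim}(1) provides a letter $h>q$ between
$p$ and $q$ in $y$. The letters $p$ and $q$ lie in $R(\tau)$, and so not in
$R(\sigma)$. By~$(*)$, $h$ also lies between $p$ and $q$ in $\sigma$.
Lemma~\ref{lem:sim}(1) now gives $\gamma=w_\tau\sigma\sim\sigma$.

This proves the first equality. The third follows from it, and the fourth then
follows from~\eqref{eq:support}. The second equality is the first one for the
compatible pair $(\tau^{-1},\sigma^{-1})$, by~\eqref{eq:transpose}.
\end{proof}

Let $A_n$ be the vector space with basis $(e_\sigma)_{\sigma\in\Sn_n}$, with
the product
\begin{equation}
e_\sigma e_\tau:=
\begin{cases}
e_{\sigma\star\tau}&\text{if $(\sigma,\tau)$ is compatible},\\
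0&\text{otherwise}.
\end{cases}
\end{equation}
For instance, $45132$ has target $45312$ and active rows $\{1,2\}$, while
$35412$ has source $45312$ and active rows $\{3,4\}$. One finds in $A_5$
\begin{equation}
e_{45132}\,e_{35412}=e_{35142}=e_{35241}\,e_{53142}.
\end{equation}

\begin{Theorem}\label{thm:algebra}
The space $A_n$ is an associative algebra. The elements $e_x$, $x\in\Can_n$,
are orthogonal idempotents whose sum is the unit, and
$e_\sigma=e_{\src(\sigma)}e_\sigma e_{\tgt(\sigma)}$. The linear map
$\iota:e_\sigma\mapsto e_{\sigma^{-1}}$ is an anti-automorphism of $A_n$.
\end{Theorem}
\begin{proof}
By Lemma~\ref{lem:star}, each of $(e_\sigma e_\tau)e_\upsilon$ and
$e_\sigma(e_\tau e_\upsilon)$ is nonzero exactly when
$\tgt(\sigma)=\src(\tau)$, $\tgt(\tau)=\src(\upsilon)$, and the sets
$R(\sigma)$, $R(\tau)$, $R(\upsilon)$ are pairwise disjoint. Both are then the
basis element indexed by $w_\upsilon w_\tau\sigma$.

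A canonical $x$ is its own source and target, and has no active row. So
$e_xe_\sigma$ is $e_\sigma$ if $x=\src(\sigma)$ and zero otherwise. Likewise,
$e_\sigma e_x$ is $e_\sigma$ if $x=\tgt(\sigma)$ and zero otherwise. The last
assertion is~\eqref{eq:transpose}.
\end{proof}

\subsection{Simple and projective modules}
Let $N_n$ be the span of the $e_\sigma$ with $\sigma$ not canonical.

\begin{Proposition}\label{prop:modules}
The radical of $A_n$ is $N_n$. The simple modules $S_x$, $x\in\Can_n$, are
one-dimensional, and $A_ne_x$ is the projective cover of $S_x$. In $G_0(A_n)$,
\begin{equation}\label{eq:class}
[A_ne_y]=\sum_{\tgt(\sigma)=y}[S_{\src(\sigma)}]
=\sum_{x\in\Can_n}c_{x,y}[S_x].
\end{equation}
Moreover, $A_n$ has finite global dimension.
\end{Proposition}
\begin{proof}
In a nonzero product the sets of active rows add up disjointly. Hence $N_n$ is
a nilpotent ideal. The quotient is a product of copies of $\K$ indexed by
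$\Can_n$, which gives the first two assertions.

The multiplicity of $S_x$ in $A_ne_y$ is the dimension of $e_xA_ne_y$. This
space has as a basis the $e_\sigma$ with source $x$ and target $y$,
whence~\eqref{eq:class}. By Lemma~\ref{lem:lex}, the composition factors $S_x$
of the radical of $A_ne_y$ all have $x$ lexicographically smaller than $y$. By
induction on $y$, each $S_y$ has finite projective dimension.
\end{proof}

\begin{Proposition}
The arrows of the quiver of $A_n$ are indexed by the permutations $\sigma$
such that $w_\sigma$ has exactly one large block.
\end{Proposition}
\begin{proof}
We show that $N_n^2$ is spanned by the $e_\gamma$ such that $w_\gamma$ has at
least two large blocks. One inclusion follows from Lemma~\ref{lem:star}.

Conversely, let $x=\src(\gamma)$ and write $w_\gamma=w'w$, where $w$ and $w'$
have disjoint nonempty supports. The pairs reversed by $w_\gamma$ are those
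reversed by $w$ or by $w'$. By Lemma~\ref{lem:sim}(1), each of them is
separated in $x$ by a greater letter. Hence $\sigma:=wx$ has source $x$, and
$R(\sigma)=\supp(w)$. A pair reversed by $w'$ avoids $\supp(w)$. It is
therefore still separated by a greater letter in $\sigma$, and by~$(*)$ in
$y:=\tgt(\sigma)$. Hence $\tau:=w'y$ has source $y$, and
$e_\gamma=e_\sigma e_\tau$.
\end{proof}

Cartan invariants do not determine an algebra, and we do not claim that these
quivers are the smallest ones compatible with~\eqref{eq:cartan}.

\section{Two towers and their Grothendieck groups}\label{sec:towers}

\subsection{Shuffling columns}
Let $\sigma\in\Sn_m$ and $\tau\in\Sn_n$. Call $J$ \emph{admissible} for
$(\sigma,\tau)$ if $\src(\sigma)\shuffle_J\src(\tau)$ is canonical, and define
\begin{equation}
\rho_{m,n}(e_\sigma\otimes e_\tau):=
\sum_{J\text{ admissible}}e_{\sigma\shuffle_J\tau}.
\end{equation}
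For instance,
\begin{equation}
\rho_{2,1}(e_{21}\otimes e_1)=e_{213}+e_{231}+e_{321},
\qquad
\rho_{1,3}(e_1\otimes e_{132})=e_{2413}+e_{2431}.
\end{equation}

\begin{Lemma}\label{lem:terms}
Let $J$ be admissible for $(\sigma,\tau)$, and let
$\gamma=\sigma\shuffle_J\tau$. Then
\begin{enumerate}
\item $\src(\gamma)=\src(\sigma)\shuffle_J\src(\tau)$ and
$w_\gamma=w_\sigma\oplus w_\tau$;
\item $R(\gamma)=R(\sigma)\sqcup(m+R(\tau))$;
\item $\tgt(\gamma)\in Z(\tgt(\sigma),\tgt(\tau))$.
\end{enumerate}
In particular, $\rho_{m,n}(e_\sigma\otimes e_\tau)$ has exactly one term with
source $z$ for each $z\in Z(\src(\sigma),\src(\tau))$, and no other term. This
term is indexed by $(w_\sigma\oplus w_\tau)z$.
\end{Lemma}
\begin{proof}
By Lemma~\ref{lem:sim}(2), $\gamma$ is $\sim$-equivalent to the canonical
permutation $\src(\sigma)\shuffle_J\src(\tau)$. Together
with~\eqref{eq:action}, this gives~(1). Then~(2) follows
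from~\eqref{eq:support}, and~(3) follows from Lemma~\ref{lem:canonical}(4).
\end{proof}

\begin{Theorem}\label{thm:main}
The algebras $A_n$ and the maps $\rho_{m,n}$ form a tower with the three
properties of Conjecture~\ref{conj}. The conjecture is therefore true over
every field.
\end{Theorem}
\begin{proof}
Write $\rho=\rho_{m,n}$. We first show that $\rho$ is multiplicative. Let
$\gamma=\sigma\shuffle_J\tau$ index a term of $\rho(e_\sigma\otimes e_\tau)$.
By Lemma~\ref{lem:terms}, the sum $\rho(e_{\sigma'}\otimes e_{\tau'})$ has a
term $e_{\gamma'}$ with $\src(\gamma')=\tgt(\gamma)$ if and only if
$\tgt(\sigma)=\src(\sigma')$ and $\tgt(\tau)=\src(\tau')$. This term is then
unique. By part~(2) of that lemma, $(\gamma,\gamma')$ is compatible if and
only if both $(\sigma,\sigma')$ and $(\tau,\tau')$ are. In this case,
\begin{equation}
\gamma\star\gamma'=(w_{\sigma'}\oplus w_{\tau'})\gamma
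=(\sigma\star\sigma')\shuffle_J(\tau\star\tau').
\end{equation}
By Lemma~\ref{lem:star}, the pairs $(\sigma,\tau)$ and
$(\sigma\star\sigma',\tau\star\tau')$ have the same sources, and hence the
same admissible sets. Summing over $J$, we obtain in all cases
\begin{equation}
\rho(e_\sigma\otimes e_\tau)\,\rho(e_{\sigma'}\otimes e_{\tau'})
=\rho(e_\sigma e_{\sigma'}\otimes e_\tau e_{\tau'}).
\end{equation}

Property~(2) of the conjecture holds by definition. The sets $Z(x,y)$
partition $\Can_{m+n}$, so $\rho$ is unital. The set $J$ formed by the last
$m$ positions is always admissible, and different pairs $(\sigma,\tau)$ have
no shuffle in common. So $\rho$ is injective.

By Lemma~\ref{lem:terms}, both sides of~\eqref{eq:assoc} send
$e_\sigma\otimes e_\tau\otimes e_\upsilon$ to the sum of the basis elements
indexed by $(w_\sigma\oplus w_\tau\oplus w_\upsilon)z$. Here $z$ ranges over
the canonical permutations whose restrictions to the three consecutive
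intervals of rows are $\src(\sigma)$, $\src(\tau)$, and $\src(\upsilon)$. We
therefore have a tower.

Property~(1) is Proposition~\ref{prop:modules}. Finally,
\begin{equation}\label{eq:induction}
\Ind(A_me_x\boxtimes A_ne_y)\cong A_{m+n}\,\rho(e_x\otimes e_y)
=\bigoplus_{z\in Z(x,y)}A_{m+n}e_z,
\end{equation}
and comparison with~\eqref{eq:product} gives property~(3).
\end{proof}

Passing to the opposite algebras transposes the Cartan matrices and preserves
properties~(2) and~(3). The theorem thus holds with either convention for
Cartan matrices.

\subsection{Shuffling rows}
Since $\iota$ is an anti-automorphism, the maps
\begin{equation}
\rho'_{m,n}:=\iota\circ\rho_{m,n}\circ(\iota\otimes\iota)
\end{equation}
form a second tower on the same algebras. They shuffle rows instead of
columns. For canonical $x$ and $y$, the idempotent
$\rho'_{m,n}(e_x\otimes e_y)$ is the sum of the $e_z$ over the canonical $z$
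with $\col_{[1,m]}(z)=x$ and $\col_{[m+1,m+n]}(z)=y$. Consequently, the
restriction $\Res'_{m,n}$ along $\rho'_{m,n}$ satisfies
\begin{equation}\label{eq:res}
\Res'_{m,n}S_z\cong S_{\col_{[1,m]}(z)}\boxtimes S_{\col_{[m+1,m+n]}(z)}.
\end{equation}

\subsection{Hopf algebra structure}
Let $G:=\bigoplus_nG_0(A_n)$. For an $A_m$-module $M$ and an $A_n$-module
$M'$, define
\begin{equation}
[M]\cdot[M']:=\sum_{i\geq0}(-1)^i
\left[\Tor_i^{A_m\otimes A_n}(A_{m+n},M\boxtimes M')\right],
\end{equation}
where $A_{m+n}$ is a right module through $\rho_{m,n}$. The sum is finite by
Proposition~\ref{prop:modules}. For projective modules, it is the class of the
induced module. For an $A_n$-module $M$, define
\begin{equation}
\Delta[M]:=\sum_{m=0}^n[\Res'_{m,n-m}M]\in G\otimes G.
\end{equation}

\begin{Theorem}\label{thm:hopf}
These operations make $G$ a Hopf algebra, and $\Phi:\PP_y\mapsto[A_ne_y]$ is a
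Hopf isomorphism from $\PBT$ onto $G$. Under $\Phi$, the classes $[S_x]$ form
the basis dual to the $\PP_{x^{-1}}$ for the scalar product.
\end{Theorem}
\begin{proof}
The map $\Phi$ is bijective because $(c_{x,y})$ is unitriangular. It respects
products by~\eqref{eq:product} and~\eqref{eq:induction}.

Define $\theta:\FQSym\to G$ by $\theta(\FF_\sigma):=[S_{\src(\sigma)}]$.
By~\eqref{eq:res} and Lemma~\ref{lem:canonical}(4), we have
$\Delta\circ\theta=(\theta\otimes\theta)\circ\Delta$. By~\eqref{eq:class},
$\Phi$ is the restriction of $\theta$ to the subcoalgebra $\PBT$. Hence $\Phi$
also respects coproducts.

Finally, by~\eqref{eq:cartan} and~\eqref{eq:class}, the linear form
$\langle\,\cdot\,,\PP_{x^{-1}}\rangle$ corresponds under $\Phi$ to the
multiplicity of $S_x$.
\end{proof}

\section{Limits of the construction}\label{sec:limits}

Theorem~\ref{thm:hopf} uses derived induction and two families of embeddings.
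We now show that neither feature can be removed. In this section $\K$ is
algebraically closed.

\subsection{Exactness of induction}

\begin{Proposition}
Let $(B_n)$ be a tower with $\dim B_n=n!$. Assume that its indecomposable
projective modules $Q_y$, $y\in\Can_n$, satisfy
$\dim\Hom(Q_x,Q_y)=c_{x,y}$ and multiply under induction like the $\PP_y$.
Then $B_5$ is not projective as a right $B_1\otimes B_4$-module.
\end{Proposition}
\begin{proof}
The entries $c_{x,y}$ add up to $n!$, so the $B_n$ are basic, and $B_1=\K$.
Choose a complete set of orthogonal primitive idempotents $\varepsilon_z$ in
$B_4$, with $Q_z\cong B_4\varepsilon_z$. By the rule for induction, we can
refine it to such a set in $B_5$, in which $\varepsilon_z$ is the sum of the
$\varepsilon_y$ with $\row_{[2,5]}(y)=z$.

Consider the right module $M:=\varepsilon_{32451}B_5$. The permutations with
source $32451$ are as follows.
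\begin{center}
\begin{tabular}{l|cccc}
$\sigma$&$32451$&$31452$&$21453$&$21354$\\\hline
$y=\tgt(\sigma)$&$32451$&$34512$&$45213$&$52134$\\
$\row_{[2,5]}(y)$&$2134$&$2341$&$3412$&$4123$
\end{tabular}
\end{center}
The only permutation with source $2134$ is $2134$ itself. Those with source
$2341$ are $2341$, $1342$, and $1243$, with targets $2341$, $3412$, and
$4123$. So $M$ has the same composition factors over $B_4$ as
$\varepsilon_{2134}B_4\oplus\varepsilon_{2341}B_4$.

Suppose that $M$ is projective over $B_4$. Since the Cartan matrix is
invertible, $M$ is isomorphic to this direct sum. Hence
$M\varepsilon_{2341}B_4\varepsilon_{4123}\neq0$. The table shows that
$M\varepsilon_{2341}=M\varepsilon_{34512}$ and
$M\varepsilon_{4123}=M\varepsilon_{52134}$. It follows that
$\varepsilon_{34512}B_5\varepsilon_{52134}\neq0$.

However, the permutations with target $52134$ are $52134$, $25134$, $21534$,
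and $21354$. None of them has source $34512$, which requires an initial ascent
and the maximum in third position. This is a contradiction.
\end{proof}

\subsection{The number of simple modules}
We say that a tower $(B_n)$ is a \emph{Hopf tower} if at least one of the
following conditions holds. Here induction and restriction are taken along the
same embeddings.
\begin{itemize}
\item[(K)] Each $B_{m+n}$ is a projective left $B_m\otimes B_n$-module, and
$\bigoplus_nK_0(B_n)$ is a bialgebra for induction and restriction.
\item[(G)] Each $B_{m+n}$ is a projective right $B_m\otimes B_n$-module, and
$\bigoplus_nG_0(B_n)$ is a bialgebra for induction and restriction.
\end{itemize}
By the main theorem of~\cite{BL09}, a tower satisfying the axioms of Bergeron
and Li fulfills both conditions.

\begin{Theorem}\label{thm:bound}
Let $(B_n)$ be a Hopf tower, let $d_n$ be the number of simple $B_n$-modules
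up to isomorphism, and let $r=d_1$. Then, for all $n\geq1$,
\begin{equation}
d_n\leq r\,(d_0+d_1+\dots+d_{n-1})
\qquad\text{and}\qquad
d_n\leq r(r+1)^{n-1}.
\end{equation}
\end{Theorem}

The commutation relation used below is the one through which Bergeron, Lam,
and Li~\cite{BLL12} attach dual graded graphs~\cite{Fom94} to a tower. Taking
its trace is a standard step for differential posets~\cite{Sta88}. What we add
is a lower bound on the diagonal entries, which comes from Frobenius
reciprocity.

\begin{proof}
Let $H=\bigoplus_nH_n$ be the bialgebra of condition (K) or (G). Take as its
basis the classes of the indecomposable projective modules in case (K), and of
the simple modules in case (G). Let $p_1,\dots,p_r$ be the basis of $H_1$.
Define $U_i(h):=hp_i$. For $h\in H_n$, define $D_i(h)$ by writing the
component of $\Delta(h)$ in $H_{n-1}\otimes H_1$ as $\sum_iD_i(h)\otimes p_i$,
with $D_i=0$ on $H_0$. The matrices of these operators have nonnegative
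integer entries.

Since $p_i$ is primitive and $\Delta$ is multiplicative, we have
$D_iU_i=U_iD_i+\mathrm{id}$. Hence
\begin{equation}
\tr(U_iD_i\,|\,H_n)=\tr(D_iU_i\,|\,H_{n-1})
=\tr(U_iD_i\,|\,H_{n-1})+d_{n-1}.
\end{equation}
The operator $E:=\sum_iU_iD_i$ therefore has trace $r(d_0+\dots+d_{n-1})$ on
$H_n$. For the first inequality, it remains to prove that each diagonal entry
of $E$ on $H_n$ is at least one.

Let $S$ be a simple $B_n$-module, and let $\Res$ denote restriction to
$B_{n-1}\otimes B_1$. In case (K), let $P$ be the projective cover of $S$.
Choose a simple quotient $T\boxtimes T'$ of $\Res S$, with projective cover
$Q\boxtimes Q'$. The projective module $\Res P$ maps onto $T\boxtimes T'$, so
$Q\boxtimes Q'$ is one of its direct summands. Moreover,
\begin{equation}
\Hom(\Ind(Q\boxtimes Q'),S)=\Hom(Q\boxtimes Q',\Res S)\neq0,
\end{equation}
so $P$ is a direct summand of $\Ind(Q\boxtimes Q')$. Thus $[P]$ appears in
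$E[P]$.

In case (G), choose a simple submodule $T\boxtimes T'$ of $\Res S$. By
reciprocity, $S$ is a quotient of $\Ind(T\boxtimes T')$. Thus $[S]$ appears in
$E[S]$.

This proves the first inequality. Since $d_0=1$, it gives
$d_0+\dots+d_n\leq(r+1)^n$ by induction, and the second inequality follows.
\end{proof}

The bound is attained for every $n$. For $r=1$, the $0$-Hecke algebras have
$2^{n-1}$ simple modules~\cite{KT97}. For general $r$, the
$0$-Ariki--Koike--Shoji algebras have $r(r+1)^{n-1}$ simple
modules~\cite{HNT06}.

\subsection{Hopf algebras that come from no Hopf tower}
Theorem~\ref{thm:bound} involves only dimensions. Its consequences therefore
hold whatever basis is chosen to represent the simple or the projective
modules.

\begin{Corollary}
No Hopf tower has Grothendieck groups with the graded dimensions of $\PBT$, of
$\FQSym$, or of the Hopf algebra of standard tableaux~\cite{PR95}. The same
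holds for the $1$-packed matrices and the alternating sign matrices
of~\cite{CGM15}, graded by size.
\end{Corollary}
\begin{proof}
The dimension sequences begin respectively with
\begin{equation}
(1,1,2,5),\quad(1,1,2,6),\quad(1,1,2,4,10),\quad(1,1,7),\quad(1,1,2,7).
\end{equation}
In each case $r=1$, and the last term displayed exceeds $2^{n-1}$.
\end{proof}

\end{document}
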